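# Sieving sparse sumsets, and the Erdős–Kac law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sums $a+b$ formed from arbitrary sets $A,B\subset\{1,\dots,N\}$ with $|A||B|\ge N^{1+\epsilon}$ can be sieved, and obey the Erdős–Kac law, once $(\log N)^{O(1)}$ explicitly described primes are set aside. The exponent $1$ is best possible. We prove analogous results for irreducible polynomials in two variables, and for $ab+c+d$ with sets of only $N^\epsilon$ elements. We also determine how small the average number of divisors of $a+b$ can be.

---

Write $\omega(n)$ for the number of primes dividing a nonzero integer $n$, and $\Phi$ for the standard normal distribution function. Erdős and Kac [7] proved that the proportion of $n\le N$ with
$$\omega(n)\le \log\log N+t\sqrt{\log\log N}$$
tends to $\Phi(t)$. Granville and Soundararajan [11] presented this as a fact about sieves: a Gaussian law holds whenever the multiples of $d$ in a sequence can be counted, on average over $d$ up to a small power of the size of the terms. For shifted primes or polynomial values, that count comes from special knowledge of the sequence. One would like to know how little knowledge will do.

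Erdős, Maier and Sárközy [8] found that the law holds for the sums $a+b$, where $a$ and $b$ run over any sufficiently dense sets $A,B\subset\{1,\dots,N\}$. Tenenbaum [19] sharpened the error term. Elliott and Sárközy [5], who later treated $ab+1$ as well [6], reached the range
$$|A||B|\ge N^2\exp\big(-o(\sqrt{\log\log N}\,\log\log\log N)\big).$$
There is an evident obstacle to going much further: if both sets consist of multiples of $q$, then every prime factor of $q$ divides every sum. For thinner sets, Sárközy and Stewart [16] estimated the maximum and the mean of $\omega(a+b)$.

We shall show that, until the sets are as thin as the squares, all obstacles come from a few primes that can be read off from the sets. Fix $0<\epsilon<1$ and $F\in\mathbb Z[x_1,\dots,x_s]$, and let $A_1,\dots,A_s\subset\{1,\dots,N\}$ be arbitrary sets satisfying one of the following conditions.

**(i)** $s=2$, the polynomial $F$ is irreducible over $\mathbb Q$ and of degree one in each variable (for instance $x_1+x_2$ or $x_1x_2+1$), and $|A_1||A_2|\ge N^{1+\epsilon}$.

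**(ii)** $s=2$, the polynomial $F$ is irreducible over $\mathbb Q$ and involves both variables, and $|A_1|,|A_2|\ge N^{1/2+\epsilon}$.

**(iii)** $s=4$, $F=x_1x_2+x_3+x_4$, and every $|A_i|\ge N^\epsilon$.

Let $X_i$ be independent and uniformly distributed on $A_i$, and put $Z=F(X_1,\dots,X_s)$. Let $L=(\log N)^C$, where $C$ is a large constant. Throughout, $N$ is large, and implied constants may depend on $\epsilon$, $F$ and $C$, but not on the sets.

Call a prime $p$ *heavy* if, for some $i$, a single residue class modulo $p$ contains at least $|A_i|/L$ elements of $A_i$. Every $p\le L$ is heavy. A prime that is heavy for $A_i$ divides $a-a'$ for at least $|A_i|^2/2L^2$ pairs of distinct elements, and each such difference has at most $\log N$ prime factors. Hence there are at most $2sL^2\log N\le L^3$ heavy primes. Let $\omega^*(n)$ count the primes dividing $n$ that are not heavy, and set $\omega(0)=\omega^*(0)=0$.

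**Theorem 1.** *In each of the cases* (i)–(iii), *if $C$ is large enough in terms of $\epsilon$ and $F$, then uniformly in $t$*
$$\mathbb P\Big(\omega^*(Z)\le\log\log N+t\sqrt{\log\log N}\Big)=\Phi(t)+O\Big(\frac{\log\log\log N}{\sqrt{\log\log N}}\Big).$$
*Moreover, for some constant $c>0$, with probability $\gg1/\log N$ the number $Z$ is nonzero and each of its prime factors is either heavy or larger than $N^c$. For these values $\omega^*(Z)=O(1)$.*

The exponents in (i) and (ii) cannot be lowered. If $A_1$ and $A_2$ consist of the numbers $n^2-N$ and $N-m^2$ in $[1,N]$, then $|A_1||A_2|\asymp N$, but the sums factor as $(n-m)(n+m)$, and $\omega^*$ is typically about $2\log\log N$. The same happens for $F=x_1-x_2^2$ when $A_1$ is the set of squares and $A_2=\{1,\dots,N\}$. Taking cubes shows that the term $x_4$ cannot be deleted from (iii).

The theorem also tells us exactly when $\omega$ itself obeys the classical law.

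**Corollary 2.** *In each of the cases* (i)–(iii),
$$\mathbb P\Big(\omega(Z)\le\log\log N+t\sqrt{\log\log N}\Big)\le\Phi(t)+o(1).$$
*Along any sequence of sets with $N\to\infty$, the left side tends to $\Phi(t)$ for every $t$ if and only if the number of heavy primes dividing $Z$ is $o(\sqrt{\log\log N})$ in probability. This is so whenever the single set $A_s$ has $\ll|A_s|(1/p+L^{-3})$ elements in each class modulo each prime $p$.*

For example, the unmodified Erdős–Kac law holds for $a+n^2$, with $n^2\le N$ and $a$ in any set of $N^{1/2+\epsilon}$ integers up to $N$. It holds for $ab+c+n^k$, with $k$ fixed, $n^k\le N$, and $a,b,c$ in any sets of $N^\epsilon$ integers up to $N$.

Sárközy and Stewart [17] studied the mean of the divisor function $\tau$ on a sumset. Our method gives its minimal order in the range (i), and the exact constant for sets of size $N^{1-o(1)}$.

**Theorem 3.** *Let $T$ be the mean of $\tau(a+b)$ over $A_1\times A_2$, and put $\lambda=N^2/(|A_1||A_2|)$. If $\lambda\le N^{1-\epsilon}$, then $T\gg\log N/\log\log(10\lambda)$. If $\lambda\to\infty$ and $\lambda=N^{o(1)}$, then, with $\gamma$ denoting Euler's constant,*
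$$T\ge(e^{-\gamma}+o(1))\frac{\log N}{\log\log\lambda}.$$

Both bounds are attained. Let $q$ be the largest product of initial primes not exceeding $\lambda^{1/3}$, and take the classes $0$ and $1$ modulo $q$. Their mean is at most $2\sum_{d\le\sqrt{2N},\,(d,q)=1}1/d+O(1)$, and by averaging they have subsets of the required sizes with no larger mean.

We begin with the local densities. Let $H=\deg F$. For all large primes $p$,
$$\text{$F\equiv0\pmod p$ has at most $H$ solutions in $x_j$, whatever the other variables,}\tag{1}$$
where $j$ is $s-1$ or $s$. This is clear in case (iii). In the other cases the coefficients of $F$ as a polynomial in $x_j$ are coprime over $\mathbb Q$, so they have no common root modulo a large prime. In particular $\mathbb P(Z=0)\ll N^{-\epsilon}$.

Let $g(p)$ be the proportion of points of $\mathbb F_p^s$ at which $F$ vanishes, and extend $g$ multiplicatively to squarefree numbers. Then
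$$g(p)\le H/p\quad(p\text{ large}),\qquad\sum_{p\le y}g(p)=\log\log y+O(1).\tag{2}$$
Indeed $g(p)=1/p$ in case (iii). Otherwise, by Weil's bound, $pg(p)$ is within $O(p^{-1/2})$ of the number of degree one primes above $p$ in the field of definition of an absolutely irreducible factor of $F$, and the prime ideal theorem applies.

Theorem 1 rests on the following statement, which says that Kubilius's model is valid away from the heavy primes.

**Proposition 4.** *There are $c,u_0>0$, depending only on $\epsilon$, such that the following holds when $C$ is large. Let $u\ge u_0$, let $\mathcal P$ be the set of primes up to $z=N^{1/u}$ that are not heavy, and let $I_p$ be independent Bernoulli variables of mean $g(p)$. The total variation distance between $(1_{p\mid Z})_{p\in\mathcal P}$ and $(I_p)_{p\in\mathcal P}$ is $\ll e^{-cu}+L^{-c}$. Further,*
$$\mathbb P(p\nmid Z\text{ for all }p\in\mathcal P)=(1+O(e^{-cu}))\prod_{p\in\mathcal P}(1-g(p))+O(L^{-c}).\tag{3}$$

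*Deduction of Theorem 1 and Corollary 2.* Assume $C\ge2/c$, and take $u=c^{-1}\log\log\log N$. A nonzero $Z$ has $O(u)$ prime factors above $z$. Since there are at most $L^3$ heavy primes, their reciprocals sum to $O(\log\log\log N)$. By (2), the mean and the variance of $\sum_{p\in\mathcal P}I_p$ are therefore both $\log\log N+O(\log\log\log N)$. The Berry–Esseen theorem now gives the first assertion of Theorem 1. For the second, take $u$ to be a large constant in (3); the product there is $\gg1/\log N$.

The inequality in the corollary holds because $\omega\ge\omega^*$. Let $U\le V$ be the normalized versions of $\omega^*(Z)$ and $\omega(Z)$. If $V-U\to0$ in probability, then $V$ has the same limit law as $U$. Conversely, if both have the standard normal limit, then the nonnegative variable $\arctan V-\arctan U$ has mean tending to zero, and tightness gives $V-U\to0$ in probability. Under the stated condition on $A_s$, (1) shows that the expected number of heavy primes dividing $Z$ is $O(\log\log\log N)$. ∎

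To prove Proposition 4 we cut the sets into pieces that are not too concentrated in any residue class. For $0<\alpha<1$ and $M,\Gamma\ge1$, call $\mu:\mathbb Z\to[0,\infty)$ *$(\alpha,M,\Gamma)$-spread* if it is supported in a half-open interval of length $M$, and
$$\mu(n)\le\frac\Gamma M,\qquad\sum_{n\equiv r\ (d)}\mu(n)\le\min(d,M)^{-\alpha}\quad\text{for all }n,\ r,\ d.\tag{4}$$
Such a measure has total mass at most $1$, and $\mu(n)\le M^{-\alpha}$. The next lemma is an arithmetic form of the density-restoring partition of Göös, Pitassi and Watson [10].

**Lemma 5.** *Let $A\subset\{1,\dots,N\}$, $0<\alpha<1$, $V>N^\alpha$ and $\Gamma\ge\max(1,N/V)$. Apart from at most $V$ elements, $A$ is a disjoint union of pieces $P$ with the following properties. Each piece lies in a class $r\bmod q$, where $q<N$ and $q^{1-\alpha}\le2N/V$. It has $|P|\ge VN^{-\alpha}$. The uniform probability measure on $\{n:r+qn\in P\}$ is $(\alpha,N/q,\Gamma)$-spread.*

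*Proof.* While the remaining set $A'$ has more than $V$ elements, remove from it a set $P=A'\cap(r\bmod q)$ maximizing $\min(q,N)^\alpha|P|$. Comparison with the modulus $1$ gives $q<N$ and $q^\alpha|P|\ge V$. Together with $|P|\le2N/q$, this yields the stated bounds and the first part of (4). Comparison with the modulus $qd$ yields the second part. ∎

Apply the lemma to each $A_i$, with
$$\alpha_i=\frac{\log|A_i|}{\log N}-\frac\epsilon4,\qquad V=N^{-\epsilon/8}|A_i|,\qquad\Gamma=N.\tag{5}$$
Each piece has at least $N^{\epsilon/8}$ elements, so its length $M=N/q$ is at least $N^{\epsilon/9}$. A *cell* is a product of pieces, one from each set. The cells carry all but $O(N^{-\epsilon/8})$ of the probability.

Given a cell, let $Q$ be the product of the moduli of its pieces, and let $\mathcal R$ be the set of squarefree numbers coprime to $Q$ whose prime factors all exceed $L$. Write $\mathbb P'$ and $\mathbb E'$ for probability and expectation conditioned on the cell; the $X_i$ remain independent. Following [11] we work with centred indicators, and set
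$$\Delta_d=\mathbb E'\prod_{p\mid d}\big(1_{p\mid Z}-g(p)\big),\qquad\text{so that}\qquad\mathbb P'(d\mid Z)=\sum_{\ell\mid d}\Delta_\ell\,g(d/\ell).\tag{6}$$

**Proposition 6.** *Let $\theta=\epsilon^2/1000$. There is $\kappa=\kappa(\epsilon)>0$ such that, when $C$ is large, in every cell*
$$\sum_{\substack{d\in\mathcal R\\1<d\le N^\theta}}2^{\omega(d)}|\Delta_d|\ll L^{-\kappa}.\tag{7}$$

*Deduction of Proposition 4.* We may assume $z>L$. Fix a cell and put $r_d=\mathbb P'(d\mid Z)-g(d)$. By (2), (6) and (7), for large $C$,
$$\sum_{d\in\mathcal R,\ d\le N^\theta}2^{\omega(d)}|r_d|\ll L^{-\kappa}\prod_{p\le N}(1+2g(p))\ll L^{-\kappa/2}.$$

Within the cell we now argue in the classical way (compare [4, Chapter 3]). Let $P$ be the product of the primes of $\mathcal P$ not dividing $Q$. For $m\mid P$, put $\pi_m=g(m)\prod_{p\mid P/m}(1-g(p))$. If $m\le N^{\theta/2}$, the fundamental lemma of the sieve [15, Theorem 18.11], applied to the multiples of $m$ with level $N^{\theta/2}$, gives
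$$\mathbb P'((Z,P)=m)=\pi_m\big(1+O(e^{-\theta u/2})\big)+O\Big(\sum_{\ell\mid P/m,\ \ell\le N^{\theta/2}}|r_{m\ell}|\Big).$$
Rankin's trick gives
$$\sum_{m>N^{\theta/2}}\pi_m\le e^{-\theta u/2}\prod_{p\mid P}\big(1+g(p)(p^{1/\log z}-1)\big)\ll e^{-\theta u/2}.$$
Summing over $m$, and separately taking $m=1$, we obtain both assertions of the proposition within the cell, for the primes not dividing $Q$.

It remains to restore the primes dividing $Q$. The chance that $I_p=1$ for one of them is $\ll(\log N)/L$. On the arithmetic side, the modulus of the piece containing $X_i$ is determined by $X_i$ and has at most $\log N$ prime factors. If $p$ is not heavy, then (1), with $j\ne i$, shows that the probability of $p\mid Z$ given $X_i$ is at most $H/L$. So the total probability, over all cells, that a prime of $\mathcal P$ divides both $Q$ and $Z$ is $\ll(\log N)/L$. Averaging over the cells completes the proof. ∎

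For a finitely supported measure $\mu$ on the integers, put
$$W_d(\mu)=\sum_{\substack{r\bmod d\\(r,d)=1}}\Big|\sum_n\mu(n)e(rn/d)\Big|^2,\qquad e(t)=\exp(2\pi it).$$
This is unchanged by a substitution $n\mapsto a+qn$ with $(q,d)=1$. For a spread measure the large sieve gives $\sum_{d\le D}W_d\ll(M+D^2)M^{-\alpha}$. That is $O(D^{2-2\alpha})$ when $D=\sqrt M$, but it does not improve as $D$ decreases, and it is the small moduli that govern $\omega$. Our main tool recovers essentially the same exponent for small $D$.

**Proposition 7.** *Let $\mu$ be $(\alpha,M,\Gamma)$-spread, let $\beta=2\log\Gamma+4$, and let $0<\eta<1$. For $1\le D\le M^{\eta/8}$,*
$$S(\mu,D):=\sum_{\substack{d\le D\\d\text{ squarefree}}}\beta^{-\omega(d)}W_d(\mu)\ll D^{2-2\alpha+\eta},$$
*with an implied constant depending only on $\eta$.*

Some notation will be useful. Norms of periodic functions, and the averages $\mathbb E_x$, refer to the uniform probability measure on a period. For a function $f$ with squarefree period, $f_d$ denotes the part of its Fourier expansion with frequencies of exact denominator $d$. Thus $f_d$ depends only on the residues modulo the primes dividing $d$, and has mean zero in each of them. With $c_d$ denoting Ramanujan's sum, put $\mu_d(x)=\sum_n\mu(n)c_d(x-n)$. Then
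$$\|\mu_d\|_2^2=W_d(\mu),\qquad\sum_n\mu(n)f_d(n)=\mathbb E_x\,\mu_d(x)f_d(x).\tag{8}$$

*Deduction of Proposition 6 in cases* (i) *and* (ii). Take $\eta=\epsilon/12$, and $C$ so large that $L\ge\beta^{1/\eta}$. Let $W_d^{(i)}$ refer to the law of $X_i$ in the cell. Since $\beta^{\omega(d)}\le d^\eta$ on $\mathcal R$, Proposition 7 gives
$$\sum_{d\in\mathcal R,\ d\le D}W_d^{(i)}\ll D^{2-2\alpha_i+2\eta}\qquad(1\le D\le4N^\theta).\tag{9}$$

For $p>L$ write
$$1_{p\mid F(x,y)}-g(p)=u_p(x)+v_p(y)+w_p(x,y),$$
where each term has mean zero in each of its variables. By (1),
$$\|u_p\|_2,\ \|v_p\|_2\le Hp^{-1-\sigma}$$
with $\sigma=0$. In case (i) we may take $\sigma=1/2$, because for all but at most one value of either variable there is exactly one root in the other.

By (1) and Cauchy–Schwarz, $|\mathbb E_{x,y}1_{p\mid F(x,y)}\phi(x)\psi(y)|\le(H/p)\|\phi\|_2\|\psi\|_2$. The same bound holds for the kernel $w_p$, which is obtained by projecting $\phi$ and $\psi$ onto functions of mean zero. Norms of bilinear forms on Hilbert spaces multiply under tensor products. Expanding (6) and applying (8) in each variable, we therefore get
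$$|\Delta_d|\le\frac{H^{\omega(d)}}d\sum_{d_1d_2d_3=d}(d_1d_2)^{-\sigma}\Big(W^{(1)}_{d_1d_3}W^{(2)}_{d_2d_3}\Big)^{1/2}.$$

Restrict to $D_j\le d_j<2D_j$, where the $D_j$ are powers of two, and put $D=D_1D_2D_3$. By Cauchy–Schwarz, the divisor bound and (9), this range contributes to (7)
$$\ll\frac{D^\eta(D_1D_2)^{1/2-\sigma}}{D}(D_1D_3)^{1-\alpha_1+\eta}(D_2D_3)^{1-\alpha_2+\eta}\le D^{3\eta}D_1^{1/2-\sigma-\alpha_1}D_2^{1/2-\sigma-\alpha_2}D_3^{1-\alpha_1-\alpha_2}.$$
In both cases (5) makes each of the last three exponents at most $-\epsilon/2$, so the contribution is $\ll D^{-\epsilon/4}$. Only ranges with $D>L/8$ occur, and there are $O((\log D)^2)$ of them for each $D$. Hence (7) holds with $\kappa=\epsilon/5$. ∎

For Proposition 7 we need a hypercontractive inequality of the kind introduced by Keevash, Lifshitz, Long and Minzer [13] and sharpened by Keller, Lifshitz and Marcus [14]. We include a proof of the version we use.

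**Lemma 8.** *Let $P$ be squarefree, let $f$ map $\mathbb Z/P\mathbb Z$ to a real Hilbert space, and let $k\ge2$ be even. Then $\|f\|_k^k\le\sum_{\ell\mid P}\mathbb E_xV_\ell(x)^{k/2}$, where*
$$V_\ell(x)=k^{2\omega(\ell)}\sum_{m\mid P/\ell}(2k)^{\omega(m)}\,\mathbb E_{y\equiv x\ (\ell)}|f_{\ell m}(y)|^2.$$

*Proof.* Let $a$ be a fixed vector and $\xi$ a random vector of mean zero. The coefficients of the polynomial $|a+t\xi|^k$ are bounded in absolute value by those of $(|a|+t|\xi|)^k$, and its linear coefficient has mean zero. For $2\le j\le k$ we have $|a|^{k-j}|k\xi|^j\le|a|^{k-2}|k\xi|^2+|k\xi|^k$. Since $\binom kj\le k^j/j!$ and $\sum_{j\ge2}1/j!<1$, it follows that
$$\mathbb E|a+\xi|^k\le|a|^k+k^2|a|^{k-2}\mathbb E|\xi|^2+k^k\mathbb E|\xi|^k\le\big(|a|^2+2k\,\mathbb E|\xi|^2\big)^{k/2}+k^k\mathbb E|\xi|^k.$$

We induct on $\omega(P)$, the case $P=1$ being trivial. Write $P=pP'$ and $f=a+\xi$, where $\xi=\sum_{p\mid d}f_d$. Apply the last inequality in the variable modulo $p$, and average modulo $P'$. The first term becomes the $k$th moment of $a+\sqrt{2k}\,\xi$, regarded as a function on $\mathbb Z/P'\mathbb Z$ with values in the Hilbert space of vector-valued functions modulo $p$. By induction it is bounded by the terms with $p\nmid\ell$. Applying the induction hypothesis to $\xi$, for each fixed residue modulo $p$, bounds the second term by those with $p\mid\ell$. ∎

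*Proof of Proposition 7.* Put $b=2-2\alpha+\eta$. Fix $\alpha$, $\Gamma$ and an upper bound for $M$, and let $K$ be the supremum of $S(\mu,D)/D^b$ over all admissible $M$, $\mu$ and $D$. It is finite, because $W_d\le d$. We shall prove that $K\ll_\eta1+\sqrt K$, which suffices.

Take an admissible triple. We may suppose $D\ge2$, since otherwise $S\le1$. Let $k$ be the least positive even integer for which either $D^k\ge M$ or $k\ge\log\Gamma$. Then $2k\le\beta$. Put
$$f=\sum_{\substack{d\le D\\d\text{ squarefree}}}\beta^{-\omega(d)}\mu_d,$$
so that $S=\sum_n\mu(n)f(n)$ by (8). The frequencies of $f^{k/2}$ are fractions with denominators at most $D^{k/2}$. Hölder's inequality and the dual form of the large sieve give
$$S^k\le\sum_n\mu(n)f(n)^k\ll(\max\mu)(M+D^k)\|f\|_k^k.$$
If $D^k\ge M$, then $k\ge8/\eta$ and $D^{k-2}<M$, so the factor multiplying $\|f\|_k^k$ is at most $2M^{-\alpha}D^k\le2D^{k(1-\alpha)+2}$. Otherwise it is at most $2\Gamma\le2e^k$. In either event,
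$$S\ll D^{1-\alpha+\eta/4}\|f\|_k.\tag{10}$$

We next bound the quantities $V_\ell(x)$ of Lemma 8, which vanish unless $\ell\le D$. For $h\mid\ell$, let $\mu^h$ be the restriction of $\mu$ to the class $x\bmod h$. Since $c_{\ell m}=c_\ell c_m$ for coprime $\ell$ and $m$, and $c_\ell(n)=\sum_{h\mid(\ell,n)}\pm h$, we have
$$\mu_{\ell m}(y)=\sum_{h\mid\ell}\pm h\,(\mu^h)_m(y)\qquad\text{for }y\equiv x\pmod\ell.$$
By (4), the measure $n\mapsto h^\alpha\mu(x+hn)$ is $(\alpha,M/h,\Gamma)$-spread. Also $D/\ell\le(M/h)^{\eta/8}$. The definition of $K$ therefore gives
$$\sum_m\beta^{-\omega(m)}W_m(\mu^h)\le h^{-2\alpha}K(D/\ell)^b,$$
where $m\le D/\ell$ runs over squarefree numbers coprime to $\ell$. As $y$ runs over a class modulo $\ell$, it is uniform modulo each such $m$. Using $2k\le\beta$, Minkowski's inequality and $b\ge2-2\alpha$, we obtain
$$V_\ell(x)\le4^{-\omega(\ell)}\sum_m\beta^{-\omega(m)}\mathbb E_{y\equiv x\ (\ell)}\,\mu_{\ell m}(y)^2\le4^{-\omega(\ell)}\Big(\sum_{h\mid\ell}h^{1-\alpha}\Big)^2K\Big(\frac D\ell\Big)^b\le KD^b.$$
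Moreover, with $w=\max_{d\le D}\omega(d)$,
$$\sum_\ell\mathbb E_xV_\ell(x)=\sum_d\Big(\frac{k^2+2k}{\beta^2}\Big)^{\omega(d)}W_d(\mu)\le k^wS\le k^wKD^b.$$
Lemma 8 now gives $\|f\|_k^k\le k^w(KD^b)^{k/2}$. Since $k^{w/k}\le2^w\ll_\eta D^{\eta/4}$, it follows from (10) that $S\ll_\eta\sqrt K\,D^b$, as required. ∎

The closest earlier result is the arithmetic level-$d$ inequality of Green and Sawhney [12, Theorem 1.2], and the plan of combining Hölder's inequality with an induction over restrictions comes from [14] and [12]. For a set of density $\delta$, their inequality concerns moduli built from factors below $N^{1/(32\log(1/\delta))}$, so it allows only bounded primes when $\delta=N^{-c}$. The new points here are to permit polynomial concentration in residue classes, and to let the moment $k$ depend on $D$. The loss $h^{1-\alpha}$ from restriction then matches the loss $D^{1-\alpha}$ in (10), and this is why we reach the square-root threshold.

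The fact that $\beta$ is only linear in $\log\Gamma$ gives the sharp constant for the divisor function.

*Proof of Theorem 3.* Take $F=x_1+x_2$, so that $g(d)=1/d$. With a small fixed $\eta$, we apply Lemma 5 to $A_i$ with $V=\eta|A_i|$ and $\Gamma=\lambda/\eta$. The cells then carry probability at least $1-2\eta$. The exponents and $L$ will be chosen afresh. In any cell, (6) gives
$$\sum_{d\le D}\mathbb P'(d\mid Z)\ge\Big(1-\sum_{\substack{\ell\in\mathcal R\\1<\ell\le D}}|\Delta_\ell|\Big)\sum_{\substack{d\in\mathcal R\\d\le D}}\frac1d.\tag{11}$$
Every positive integer is the product of an element of $\mathcal R$, a square with all prime factors above $L$, and a number composed of primes that are at most $L$ or divide $Q$. Hence
$$\sum_{\substack{d\in\mathcal R\\d\le D}}\frac1d\ge(1-O(1/L))\log D\prod_{p\le L\text{ or }p\mid Q}\Big(1-\frac1p\Big).\tag{12}$$

For the first assertion, take $\alpha_i$ as in (5), $\eta=\epsilon/12$ and $L=\max(\beta^{1/\eta},L_0)$, with $L_0$ a large constant. The proof of (7) required of $L$ only that it be large and at least $\beta^{1/\eta}$. So, for $D=N^\theta$, the first factor on the right of (11) is at least $1/2$. Lemma 5 gives $\omega(Q)\ll\log\Gamma\ll L$, so the product in (12) is $\gg1/\log L\gg1/\log\log(10\lambda)$. This proves the first assertion.

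For the second, take any small $\eta$, both exponents equal to $1-\eta$, and $L=\beta^{1/(1-4\eta)}$. Now $Q\le(2\Gamma)^{2/\eta}$, and each piece has length $M=N^{1-o(1)}$. Since $\beta^{\omega(d)}\le d^{1-4\eta}$ on $\mathcal R$, Proposition 7 gives
$$\sum_{d\in\mathcal R,\ d\le D}W_d^{(i)}\ll_\eta D^{1-\eta}$$
for $D\le M^{\eta/8}$. The bound persists up to $D=\sqrt M$, because the ordinary large sieve bounds the sum by $O(\Gamma)=N^{o(1)}$.

Here $\Delta_d=\mathbb E'c_d(Z)/d$, so $|\Delta_d|\le(W_d^{(1)}W_d^{(2)})^{1/2}/d$. With $D=N^{1/2-\eta}$, the first factor on the right of (11) is therefore $1-O_\eta(L^{-\eta})=1-o(1)$. As $\omega(Q)=o(L)$, Mertens's theorem shows that in every cell the mean number of divisors of $Z$ up to $D$ is at least
$$(e^{-\gamma}+o(1))\Big(\frac12-\eta\Big)(1-4\eta)\frac{\log N}{\log\log\lambda}.$$
When $Z>D^2$, each of these divisors has a cofactor exceeding $D$, which doubles the count. The pairs with $Z\le D^2$ have at most $N^{2-4\eta+o(1)}=o(|A_1||A_2|)$ divisors in all. Letting $\eta\to0$ completes the proof. ∎

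We turn to case (iii), where the sets may be far too thin for Proposition 7 to help. The counting behind Gallagher's larger sieve [9] still applies, and it falls short of (7) by only an arbitrarily small power of the modulus. The missing saving is supplied by the product $X_1X_2$.

**Proposition 9.** *For each $0<\alpha<1$ there is $\delta>0$ with the following property. Let $d$ be squarefree and sufficiently large. Let $X$ and $Y$ be independent random residues modulo $d$, each of which lies in any given class modulo any $\ell\mid d$ with probability at most $\ell^{-\alpha}$. Put $\rho_d(X)=\sum_{x\bmod d}\mathbb P(X=x)^2$. Then at most $d^{1-\delta}\rho_d(X)$ reduced residues $r$ satisfy $|\mathbb E\,e(rXY/d)|\ge d^{-\delta}$.*

*Deduction of Proposition 6 in case* (iii). Let $d\in\mathcal R$ with $1<d\le N^\theta$. By (4), Proposition 9 applies to $X_1$ and $X_2$ in the cell, with $\alpha=\epsilon/2$. We have
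$$\Delta_d=\frac1d\sum_{\substack{r\bmod d\\(r,d)=1}}\mathbb E'e\Big(\frac{rX_1X_2}d\Big)\,\mathbb E'e\Big(\frac{rX_3}d\Big)\,\mathbb E'e\Big(\frac{rX_4}d\Big).$$
Bound the exceptional $r$ trivially, and the others by Cauchy–Schwarz and Parseval. This gives
$$|\Delta_d|\le d^{-\delta}\big(\rho_d(X_1)+\rho_d(X_3)+\rho_d(X_4)\big).$$

Now $\rho_d(X_i)$ is the probability that $d$ divides the difference of two independent copies of $X_i$. That difference vanishes with probability at most $N^{-\epsilon/8}$. Otherwise it has fewer than $\log N-1$ prime factors, and so has at most $(\log N)^{\log D/\log L}=D^{1/C}$ divisors $d\le D$ in $\mathcal R$. Therefore
$$\sum_{d\in\mathcal R,\ d\le D}\rho_d(X_i)\le2D^{1/C}\qquad(D\le N^\theta).$$
If $C\ge4/\delta$, summing over dyadic ranges gives (7) with $\kappa=\delta/2$. ∎

The proof of Proposition 9 uses the sum-product theorem for squarefree moduli of Bourgain, Gamburd and Sarnak [2, Theorem 1.3] (see also [1]), in the following form.

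> For each $\nu>0$ there is $\nu'>0$ such that the following holds for all large squarefree $d$. If $\Xi\subset\mathbb Z/d\mathbb Z$ has $|\Xi|<d^{1-\nu}$, and meets more than $\ell^\nu$ classes modulo $\ell$ for every $\ell\mid d$ with $\ell>d^{\nu'}$, then $|\Xi+\Xi|+|\Xi\cdot\Xi|>d^{\nu'}|\Xi|$.

We also use four standard facts about finite subsets of abelian groups [18].

- *Balog–Szemerédi–Gowers.* If $K\ge2$ and $t_1+t_2=t_3+t_4$ has at least $|T|^3/K$ solutions in $T$, then some $S\subset T$ has $|S|\ge K^{-O(1)}|T|$ and $|S+S|\le K^{O(1)}|S|$.
- *Plünnecke–Ruzsa.* $|mS-nS|\le(|S+S|/|S|)^{m+n}|S|$, where here $mS$ is the $m$-fold sumset.
- *Ruzsa's triangle inequality.* $|U||V-W|\le|V-U||U-W|$.
- *Ruzsa's covering lemma.* $U$ is covered by at most $|U+S|/|S|$ translates of $S-S$.

The idea of studying the multipliers that nearly preserve a set is familiar from Bourgain, Katz and Tao [3].

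*Proof of Proposition 9.* Put $K=d^\delta$ and $\rho=\rho_d(X)$. Write $U\lesssim V$ for $U\le K^{O(1)}V$, where the exponent depends on $\alpha$ but not on $\delta$, and write $U\approx V$ when $U\lesssim V\lesssim U$. Take $d$ so large that $K\ge\max(4,2^{\omega(d)})$. In this proof norms refer to counting measure, and $\hat f(t)=\sum_xf(x)e(tx/d)$.

Let $\mu$ be the law of $X$, and suppose that the set $R$ of residues in question has more than $d\rho/K$ elements. For $r\in R$ we have $\mathbb E|\hat\mu(rY)|\ge1/K$. By Parseval, $K^{-2}\le\mathbb E|\hat\mu(rY)|^2\le d^{1-\alpha}\rho$, so
$$1/\rho\lesssim d^{1-\alpha}.\tag{13}$$
Put $G=K^{3/\alpha}$. Then $\mathbb P((Y,d)>G)\le2^{\omega(d)}G^{-\alpha}\le K^{-2}$. Let $\mathbb E^\circ$ denote expectation with the indicator of $(Y,d)\le G$ inserted. Multiplication by such a value of $Y$ is at most $G$-to-one.

We first extract a set of small doubling. Put $J=GK^9$, and suppose that $f$ is the restriction of $\mu$ to some set and that $\|f*f\|_2^2\ge\rho/J$. With $\Lambda=8\sqrt J$, write $f=f_1+f_2+f_3$, according as the values exceed $\Lambda\rho$, lie in $[\rho/\Lambda^2,\Lambda\rho]$, or are smaller. Then $\|f_1\|_1\le1/\Lambda$ and $\|f_3\|_2\le\sqrt\rho/\Lambda$. Young's inequality gives
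$$\|f_2*f_2\|_2\ge\|f*f\|_2-4\sqrt\rho/\Lambda\ge\tfrac12\sqrt{\rho/J}.$$
So the support of $f_2$ has $\lesssim1/\rho$ elements and $\gtrsim\rho^{-3}$ additive quadruples. By Balog–Szemerédi–Gowers it contains a set $S$ with
$$|S|\approx1/\rho,\qquad|S+S|\lesssim|S|,\qquad\mu\approx\rho\ \text{ on }S.\tag{14}$$

Each such set has mass $\gtrsim1$. After removing $\lesssim1$ of them from $\mu$ in succession, we are left with a function $f$ for which $\sum_t|\hat f(t)|^4=d\|f*f\|_2^2<d\rho/J$. By Hölder's inequality,
$$\frac1{|R|}\sum_{r\in R}\mathbb E^\circ|\hat f(rY)|\le\Big(\frac{Gd\rho}{J|R|}\Big)^{1/4}\le K^{-2}.$$
The same average for $\mu$ is at least $K^{-1}-K^{-2}$. Hence it is $\gtrsim1$ for the restriction $\psi$ of $\mu$ to one of the removed sets $S$. We fix this set.

Next we find many multipliers that nearly preserve $S$. Put $E(y,y')=\sum_{r\bmod d}|\hat\psi(ry)|^2|\hat\psi(ry')|^2$. Two applications of Cauchy–Schwarz give $\mathbb E^\circ\mathbb E^\circ E(Y,Y')\gtrsim d\rho$, where $Y'$ is an independent copy of $Y$. Each value being averaged is at most $Gd\rho$. So there are $y_0$ and a set $B$, with $\mathbb P(Y\in B)\gtrsim1$, such that $(y_0,d)\le G$ and, for all $y\in B$,
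$$(y,d)\le G,\qquad E(y,y_0)\gtrsim d\rho.$$

Fix $y\in B$. By Parseval, the function $x\mapsto\sum_{ys+y_0s'=x}\psi(s)\psi(s')$ has sum of squares $\gtrsim\rho$. Its total mass is at most $1$, so it is $\gtrsim\rho$ at some $x$. By (14), the equation $ys+y_0s'=x$ then has $\gtrsim|S|$ solutions in $S$. Thus the intersection of dilates $U=yS\cap(x-y_0S)$ has $\gtrsim|S|/G^2\gtrsim|S|$ elements. The triangle and Plünnecke–Ruzsa inequalities give
$$|yS+y_0S|\le\frac{|yS-U|\,|U+y_0S|}{|U|}\le\frac{|S-S|^2}{|U|}\lesssim|S|.$$
Since $d$ is squarefree, there is a unit $v$ modulo $d$ with $vy_0\equiv1\pmod{d/(y_0,d)}$. Then $S$ is covered by at most $G$ translates of $vy_0S$. Consequently $|S+\xi S|\lesssim|S|$ for every $\xi$ in the set $\Xi_0=vB$.

We now enlarge this set of multipliers. Let $V=S-S$, and let $n(\xi)$ be the least number of translates of $V$ that cover $\xi V$. By the Plünnecke–Ruzsa inequality and the covering lemma, $V+V$ is covered by $\lesssim1$ translates of $V$. For $\xi\in\Xi_0$ the same is true of $\xi S$, and hence $n(\xi)\lesssim1$. In general,
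$$n(\xi\xi')\le n(\xi)n(\xi'),\qquad n(\xi+\xi')\lesssim n(\xi)n(\xi').$$

Define $\Xi_{j+1}=\Xi_j\cup(\Xi_j+\Xi_j)\cup(\Xi_j\cdot\Xi_j)$. The set $\Xi_0$ meets $\gtrsim\ell^\alpha$ classes modulo each $\ell\mid d$. If $\delta$ is small enough, the sum-product theorem with $\nu=\alpha/2$ therefore gives $|\Xi_{j+1}|\ge\frac12d^{\nu'}|\Xi_j|$ as long as $|\Xi_j|<d^{1-\alpha/2}$. After $O_\alpha(1)$ steps we reach a set $\Xi$ with $|\Xi|\ge d^{1-\alpha/2}$, on which $n(\xi)\lesssim1$. In particular $|S+\xi S|\le n(\xi)|V+V|\lesssim|S|$ for all $\xi\in\Xi$.

Finally we count the solutions of
$$s_1-s_2=\xi(s_3-s_4),\qquad s_i\in S,\quad\xi\in\Xi.$$
By Cauchy–Schwarz there are $\gtrsim|\Xi||S|^3$ of them. If $(s_3-s_4,d)\le d^{\alpha/4}$, then each quadruple allows at most $d^{\alpha/4}$ values of $\xi$. These solutions number at most $d^{\alpha/4}|S|^4$.

By (14) and the hypothesis on $X$, a class modulo $\ell\mid d$ contains $\lesssim\ell^{-\alpha}|S|$ elements of $S$. So there are $\lesssim d^{-\alpha^2/4}|S|^2$ pairs with $(s_3-s_4,d)>d^{\alpha/4}$, and they give $\lesssim d^{-\alpha^2/4}|\Xi||S|^3$ solutions. Comparing the bounds, and using (13) and (14), we find
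$$1\lesssim\frac{d^{\alpha/4}|S|}{|\Xi|}+d^{-\alpha^2/4}\lesssim d^{-\alpha^2/4}.$$
This is false once $\delta$ is small enough in terms of $\alpha$. ∎

Since Proposition 4 is a statement in total variation, it transfers to $Z$ any limit theorem for the independent variables $I_p$. In particular it applies to strongly additive functions supported on $\mathcal P$, of the kind considered in [11].

One natural case remains out of reach: we do not know whether Theorem 1 holds for $x_1+x_2+x_3$ with sets of only $N^\epsilon$ elements. Its analogue in $\mathbb F_2[t]$ is false, because the polynomials $f(f+t)$ form an additive group and all of them factor. A proof would therefore need a property of the integers that the large sieve and the larger sieve do not detect.
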